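\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Harnack Inequalities And Li-Yau Time Derivative Estimates Without The Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Harnack inequality in the time direction follows from a Sobolev inequality alone. Hence the Li-Yau bound $u_t\geq -Cu/t$ holds for all positive solutions of the heat equation on every doubling manifold with Gaussian upper bounds, including all complete minimal submanifolds of Euclidean space with Euclidean volume growth. As applications, we obtain a lower bound for the logarithmic time derivative of the heat kernel, a Widder type uniqueness theorem, and an elliptic Harnack inequality with finitely many reference points.
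\end{abstract}

\section{Introduction}

Li and Yau \cite{LY} showed that a positive solution of the heat equation
\begin{equation}\label{heat}
u_t=\Delta u
\end{equation}
on a complete $n$-manifold with nonnegative Ricci curvature satisfies
\begin{equation}\label{LY}
\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\leq\frac{n}{2t}.
\end{equation}
This controls $u$ both in space and in time. The part concerning time is
\begin{equation}\label{AB}
u_t\geq-\frac{C}{t}\,u ,
\end{equation}
and it integrates to $u(x,t)\leq 2^Cu(x,2t)$. Harnack inequalities at a single point of space govern the structure of minimal positive solutions, see \cite{KT}. Estimates of type \eqref{LY} are now known in many other settings, see e.g. \cite{Da}, \cite{CaY}, \cite{BG}, \cite{BY}.

Two classes of manifolds are basic in this subject. By Grigor'yan \cite{G1} and Saloff-Coste \cite{S1}, the parabolic Harnack inequality is equivalent to volume doubling together with the Poincar\'e inequality. The second class is much larger. It consists of the doubling manifolds whose heat kernel has a Gaussian upper bound, and it is characterized by a scale invariant Sobolev inequality on balls (\cite{G2}, \cite{S2}, \cite{BCS}). It contains the connected sums of copies of $\mathbb R^n$ and the complete minimal submanifolds of Euclidean volume growth. On such manifolds the Poincar\'e and Harnack inequalities can fail.

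The closest earlier results are the following. Baudoin and Yang \cite[Theorem C]{BY} proved that a Li-Yau inequality, with a constant factor in front of $u_t/u$, is equivalent to doubling, the Poincar\'e inequality and the Cheng-Yau estimate. One of the two hypotheses of their local criterion is the one-point inequality $u(x,t-h)\leq Cu(x,t)$. Hebisch and Saloff-Coste \cite{HS} obtained the parabolic Harnack inequality from the Sobolev inequality and the elliptic Harnack inequality. Both results concern the first class. In the second class, $|\partial_tp_t|$ is known to be bounded by a Gaussian function \cite{Da2}. This does not give \eqref{AB}, since the heat kernel $p_t$ may be far smaller than that Gaussian. Two-sided bounds are available under additional structure, such as a decomposition into ends of the first class \cite{GS}.

It is therefore natural to ask whether \eqref{AB} requires the Poincar\'e inequality. We have not seen this question stated as a formal conjecture, and we know of no earlier answer. We show that \eqref{AB} holds on the whole second class.

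Throughout, $(M,g,\mu)$ is a complete connected Riemannian manifold with a measure of smooth positive density, and $\Delta$ is the weighted Laplacian. Fix $\nu>2$ and $C_S>0$. We say that a ball $B=B(o,R)$ satisfies (S) if
\begin{equation}\tag{S}
\Big(\int_B|f|^{\frac{2\nu}{\nu-2}}d\mu\Big)^{\frac{\nu-2}{\nu}}\leq \frac{C_S}{\mu(B)^{2/\nu}}\int_B\big(R^2|\nabla f|^2+f^2\big)d\mu
\end{equation}
for all Lipschitz $f$ with compact support in $B$. Unless stated otherwise, $C,c,\delta,N$ and their indexed versions are positive constants depending only on $\nu$ and $C_S$.

Moser's proof of the Harnack inequality \cite{Mo} uses the Poincar\'e inequality to find a single level near which $\log u$ is concentrated. No such level exists here, so we treat all levels at once. We run a solution $u$ backward in time and a solution $w$ forward, and consider the auxiliary functions
\begin{equation}\label{G}
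\mathcal G_k(y,z_1,z_2)=\Big(1+\Big(\frac{e^k}{u(y,-z_1)}\Big)^{\varepsilon}\Big)^{-1}\Big(1+\Big(\frac{w(y,z_2)}{e^k}\Big)^{\varepsilon}\Big)^{-1},\qquad k\in\mathbb Z .
\end{equation}
For a small exponent $\varepsilon$ they satisfy an energy inequality. It follows that the measures of the sets $\{w\leq e^k\leq u\}$ are summable over $k$, even after being raised to a small power. A growth argument converts this summability into the following pointwise comparison.

\begin{theorem}\label{T1}
Suppose that $B=B(o,R)$ satisfies (S). There exist $\delta$ and $C$ with the following property. If $u,w$ are positive solutions of \eqref{heat} on $B\times[-3R^2,2R^2]$ and
\begin{equation}\label{most}
\mu\big(\{y\in B:\ u(y,0)>w(y,0)\}\big)\leq\delta\mu(B),
\end{equation}
then $u(x,s)\leq Cw(x,t)$ for all
\begin{equation}\label{range}
x\in B(o,R/2),\qquad s\in[-2R^2,-R^2],\qquad t\in[R^2,2R^2].
\end{equation}
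\end{theorem}

Condition \eqref{most} is trivially satisfied when $w=u$. This gives the first of two Harnack inequalities.

\begin{theorem}\label{T2}
Suppose that $B=B(o,R)$ satisfies (S). There exist $C$ and $N_0$ such that the following hold for positive solutions on $B\times[-3R^2,2R^2]$.

(a) Every solution satisfies $u(x,s)\leq Cu(x,t)$ in the range \eqref{range}.

(b) Among any solutions $u_0,\dots,u_{N_0}$ there is one, $u_i$, such that $u_i(x,s)\leq C\sum_{j\neq i}u_j(x,t)$ throughout the range \eqref{range}.
\end{theorem}

When (S) holds at all small scales, we get a local Li-Yau type estimate.

\begin{theorem}\label{T3}
Suppose that every ball $B(x,r)$ with $d(o,x)+r\leq R$ satisfies (S). There exists $C_*$ such that every nonnegative solution of \eqref{heat} on $B(o,R)\times[t_0-R^2,t_0]$ satisfies
\[
u_t(o,t_0)\geq-\frac{C_*}{R^2}\,u(o,t_0).
\]
\end{theorem}

The global version reads as follows.

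\begin{theorem}\label{T4}
Suppose that every ball of $M$ satisfies (S). Then every positive solution on $M\times(0,\infty)$ satisfies
\begin{equation}\label{global}
-\frac{C}{t}\leq\frac{u_t}{u}(x,t)\leq\frac Ct\Big(1+\log^+\frac{u(x,2t)}{u(x,t)}\Big),
\end{equation}
and the heat kernel satisfies
\begin{equation}\label{kernel}
\partial_t\log p_t(x,y)\geq c\,\frac{d(x,y)^2}{t^2}-\frac Ct .
\end{equation}
\end{theorem}

By the characterization quoted above, the hypothesis of Theorem \ref{T4} holds for some $\nu$ and $C_S$ if and only if $\mu$ is doubling and $p_t(x,x)\mu(B(x,\sqrt t))$ is bounded. Estimate \eqref{kernel} was proved in \cite[Lemma 4.5]{BY} under the full Li-Yau inequality. The upper bound in \eqref{global} is of the type found by Hamilton \cite{Ha} on closed manifolds.

We give two further applications. The first extends Widder's theorem \cite{Wi}, which is known on manifolds under curvature bounds or local parabolic Harnack inequalities (\cite{LY}, \cite{KT}, \cite{IM}).

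\begin{theorem}\label{T5}
Suppose that, for some $r_0>0$, every ball of radius at most $r_0$ satisfies (S). If $u\geq0$ is continuous on $M\times[0,T)$ and solves \eqref{heat} for $t>0$, then $u(x,t)=\int_Mp_t(x,y)u(y,0)d\mu(y)$.
\end{theorem}

The second is an elliptic inequality. With a single reference point it would be the usual Harnack inequality. It is analogous to the weak boundary Harnack principle for John domains in \cite{AHL}.

\begin{theorem}\label{T6}
Suppose that $B=B(o,R)$ satisfies (S). There exist $C$, $N$ and points $x_1,\dots,x_N\in B(o,R/2)$ such that all positive harmonic functions $u,w$ on $B$ satisfy
\[
\sup_{B(o,R/4)}\frac uw\leq C\max_{1\leq i\leq N}\frac{u(x_i)}{w(x_i)} .
\]
\end{theorem}

Bombieri and Giusti \cite{BoG} proved the Harnack inequality on area minimizing boundaries. The next statement needs no assumption of minimization, stability, curvature or codimension.

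\begin{corollary}\label{C7}
Let $M^n$, $n\geq2$, be a complete minimally immersed submanifold of a Euclidean space.

(a) If $\mathrm{Vol}\,B(x,r)\leq\Theta r^n$ for all $x$ and $r$, then Theorems \ref{T1}--\ref{T6} hold with constants depending only on $n$ and $\Theta$.

(b) If $\sup_x\mathrm{Vol}\,B(x,1)<\infty$, then nonnegative solutions of \eqref{heat} are determined by their continuous initial data.
\end{corollary}

\section{Energy inequalities on weighted manifolds}

This section recalls Moser's iteration in the form that we need, and then derives the energy inequality for the auxiliary functions. After rescaling $g$ and $\mu$, we assume here and in \S3 that
\[
R=1,\qquad \mu(B)=1,
\]
and that $B$ satisfies (S). We write
\[
B_\rho=B(o,\rho),\qquad Q_r(y,s)=B(y,r)\times[s-r^2,s],\qquad \chi=1+\frac2\nu ,
\]
and we denote by $|E|$ the product measure of a set $E$ in space-time.

Let $\Omega\subset B$ be open, and let $F\geq0$ be a function on $\Omega\times[a,b]$ with $\sqrt F$ locally Lipschitz. We say that $F$ satisfies the energy inequality if
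\begin{equation}\label{energy}
\frac{d}{d\sigma}\int\eta^2F\,d\mu+\int\eta^2|\nabla\sqrt F|^2d\mu\leq6\int|\nabla\eta|^2F\,d\mu
\end{equation}
for every Lipschitz $\eta$ with compact support in $\Omega$ and almost every $\sigma\in[a,b]$.

\begin{lemma}\label{L1}
Suppose that $F$ satisfies \eqref{energy}. Let $0<h\leq1$, $B(y,\rho+h)\subset\Omega$ and $a+h^2\leq\tau\leq b$. Then
\[
\sup_{\sigma\in[\tau,b]}\int_{B(y,\rho)}F+\Big(\int_\tau^b\!\int_{B(y,\rho)}F^\chi\Big)^{1/\chi}\leq\frac{C}{h^2}\int_{\tau-h^2}^b\int_{B(y,\rho+h)}F .
\]
\end{lemma}

\begin{proof}
Take $0\leq\eta\leq1$ compactly supported in $B(y,\rho+h)$, with $\eta=1$ on $B(y,\rho)$ and $|\nabla\eta|\leq2/h$. Multiply \eqref{energy} by the function of $\sigma$ which increases linearly from $0$ to $1$ on $[\tau-h^2,\tau]$ and equals $1$ afterwards, and integrate. For $f=\eta\sqrt F$ we get
\[
\sup_{[\tau,b]}\int f^2+\int_\tau^b\!\int(|\nabla f|^2+f^2)\leq\frac{C}{h^2}\int_{\tau-h^2}^b\int_{B(y,\rho+h)}F .
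\]
By H\"older's inequality and (S),
\[
\int f^{2\chi}\leq C_S\Big(\int f^2\Big)^{2/\nu}\int(|\nabla f|^2+f^2).
\]
Integrating this over $[\tau,b]$ proves the lemma.
\end{proof}

\begin{lemma}\label{L2}
Let $r\leq1$ and $B(y,r)\subset B$. If $v$ is a classical solution of $v_t\leq\Delta v$ on $Q_r(y,s)$, then
\[
v_+(y,s)^2\leq Cr^{-\nu-2}\iint_{Q_r(y,s)}v_+^2 .
\]
\end{lemma}

\begin{proof}
For each $i\geq0$, the function $v_+^{\chi^i}$ is a weak subsolution. Testing against $\eta^2v_+^{\chi^i}$ shows that $F=v_+^{2\chi^i}$ satisfies \eqref{energy}. Apply Lemma \ref{L1} successively with $h_i=2^{-i-2}r$. This bounds $v_+^2$ on $Q_{r/2}(y,s)$ by
\[
\prod_{i\geq0}(Ch_i^{-2})^{\chi^{-i}}\iint_{Q_r(y,s)}v_+^2 .
\]
It remains to note that $\sum_{i\geq0}\chi^{-i}=1+\nu/2$.
\end{proof}

We now turn to the auxiliary functions. Put $\kappa=1/24$. We call a smooth function $\Phi>0$ on $\mathbb R^2$ admissible if its partial derivatives satisfy
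\begin{equation}\label{adm}
0<\Phi_i\leq\kappa\Phi,\qquad|\Phi_{ij}|\leq\kappa\sqrt{\Phi_i\Phi_j},\qquad i,j\in\{1,2\}.
\end{equation}
Let $\varphi(\xi)=(1+e^{-\xi})^{-1}$ and $\psi(\xi)=\varphi(\varepsilon\xi)^m$, where $m\geq1$ and $0<m\varepsilon\leq\kappa$. From $\varphi'=\varphi(1-\varphi)$ we find that $0<\psi'\leq\kappa\psi$ and $|\psi''|\leq\kappa\psi'$. Hence, for every $a\in\mathbb R$, both
\begin{equation}\label{examples}
\psi(\xi_1+\xi_2-a)\qquad\text{and}\qquad\psi(\xi_1-a)\,\psi(\xi_2+a)
\end{equation}
are admissible. For the second one, note that $\Phi_{12}=\Phi_1\Phi_2/\Phi$.

Let $u,w$ be positive solutions on $B\times[-3,2]$. For $z=(z_1,z_2)\in[0,3]\times[0,2]$, set
\[
U_1(y,z)=\log u(y,-z_1),\qquad U_2(y,z)=-\log w(y,z_2).
\]

\begin{lemma}\label{L3}
Let $z(\sigma)$ be a segment in $[0,3]\times[0,2]$ with constant velocity $(\alpha,\beta)\in[\frac12,3]^2$, and let $\Phi$ be admissible. Then $F(y,\sigma)=\Phi(U_1,U_2)(y,z(\sigma))$ satisfies
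\begin{equation}\label{energy2}
\frac{d}{d\sigma}\int\eta^2F+\int\eta^2|\nabla\sqrt F|^2\leq72\int|\nabla\eta|^2(\Phi_1+\Phi_2)
\end{equation}
for every Lipschitz $\eta$ with compact support in $B$. In particular, $F$ satisfies \eqref{energy}.
\end{lemma}

\begin{proof}
Along the segment,
\[
\partial_\sigma U_1=-\alpha\Delta U_1-\alpha|\nabla U_1|^2,\qquad\partial_\sigma U_2=\beta\Delta U_2-\beta|\nabla U_2|^2 .
\]
The Laplacians have opposite signs, but both gradient terms are negative. Put $X_i=\sqrt{\Phi_i}\,|\nabla U_i|$ and $D=X_1^2+X_2^2$. Integrating the Laplacians by parts gives
\[
\frac{d}{d\sigma}\int\eta^2F\leq-\frac12\int\eta^2D+3\sum_{i=1}^2\int\big(\eta^2|\nabla\Phi_i|+2|\eta||\nabla\eta|\Phi_i\big)|\nabla U_i| .
\]
By \eqref{adm},
\[
3\sum_i|\nabla\Phi_i||\nabla U_i|\leq3\kappa(X_1+X_2)^2\leq\frac D4 .
\]
By the Cauchy-Schwarz inequality,
\[
6|\eta||\nabla\eta|\sum_i\Phi_i|\nabla U_i|\leq\frac18\eta^2D+72|\nabla\eta|^2(\Phi_1+\Phi_2).
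\]
Finally, $|\nabla\sqrt F|^2\leq(\Phi_1+\Phi_2)D/(4F)\leq D/8$. These inequalities give \eqref{energy2}. Since $72(\Phi_1+\Phi_2)\leq6F$, we also get \eqref{energy}.
\end{proof}

\section{Harnack type estimates}

Here we prove Theorems \ref{T1} and \ref{T2}. We keep the notation of \S2 and put
\[
q=U_1+U_2=\log\frac{u(y,-z_1)}{w(y,z_2)},\qquad\Pi_0=[1,3]\times[\tfrac34,2],\qquad\Pi_1=[\tfrac12,3]\times[\tfrac12,2].
\]
The first step is an integral bound for $q$, obtained by an iteration of De Giorgi type.

\begin{proposition}\label{P1}
There exists $\delta$ such that \eqref{most} implies
\[
\int_{B_{4/5}}q_+(\cdot,z)\,d\mu\leq C\qquad\text{for all }z\in\Pi_1 .
\]
\end{proposition}

\begin{proof}
Fix $z\in\Pi_1$. We work on the segment $\sigma z$, $0\leq\sigma\leq1$, and regard $q$ as a function of $(y,\sigma)$. Let $\delta\leq\kappa$ and $a_0=\delta^{-1}\log(1/\delta)$.

First take $F=\varphi(\delta(q-a_0))$. At $\sigma=0$ we have $F\leq\delta$ outside a set of measure at most $\delta$, so $\int_BF\leq2\delta$. Moreover $\Phi_1+\Phi_2\leq\delta/2$, and $F\geq1/2$ where $q\geq a_0$. We integrate \eqref{energy2} with a cut-off function equal to $1$ on $B_{9/10}$ and obtain
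\begin{equation}\label{start}
\mu\big(B_{9/10}\cap\{q(\cdot,\sigma)\geq a_0\}\big)\leq C_0\delta,\qquad0\leq\sigma\leq1,
\end{equation}
where $C_0$ is an absolute constant.

Fix $b\geq8$ with $b^{\chi-1}\geq4^\chi$, and assume that $C_0\delta<1$. Define
\[
\theta_j=C_0\delta b^{-j},\qquad a_{j+1}=a_j+\kappa^{-1}\log(1/\theta_j),\qquad h_j=2^{-j}/20 .
\]
Starting from $\rho_0=9/10$ and $\tau_0=0$, let $\rho_{j+1}=\rho_j-h_j$ and $\tau_{j+1}=\tau_j+h_j^2$. Then $\rho_j>4/5$ and $\tau_j<1$. Put
\[
y_j=\big|(B_{\rho_j}\times[\tau_j,1])\cap\{q\geq a_j\}\big| .
\]
Now take $F=\varphi(\kappa(q-a_{j+1}))$. It is at most $\theta_j$ where $q<a_j$, at most $1$ everywhere, and at least $1/2$ where $q\geq a_{j+1}$. Lemmas \ref{L3} and \ref{L1} give
\begin{equation}\label{iter}
\mu\big(B_{4/5}\cap\{q(\cdot,1)\geq a_{j+1}\}\big)+y_{j+1}^{1/\chi}\leq C_14^j(y_j+\theta_j),
\end{equation}
with $C_1$ independent of $\delta$ and $j$.

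Choose $\delta$ so small that $(2C_1)^\chi(C_0\delta)^{\chi-1}\leq1/b$. Then $(2C_14^j\theta_j)^\chi\leq\theta_{j+1}$ for all $j$. By \eqref{start}, \eqref{iter} and induction, $y_j\leq\theta_j$. So the first term of \eqref{iter} is at most $C2^{-j}$. Since $a_j\to\infty$ and $a_j\leq C(1+j^2)$, we conclude that
\[
\int_{B_{4/5}}q_+(\cdot,1)\leq a_1+C\sum_{j\geq0}a_{j+2}2^{-j}\leq C .\qedhere
\]
\end{proof}

From now on $\delta$ is fixed and \eqref{most} is assumed. Let $i_0$ be the least integer with
\[
m:=\chi^{i_0}\geq2(\nu+2),
\]
and let $\varepsilon=\kappa/m$. For $k\in\mathbb Z$, define
\[
\omega_k=\sup_{z\in\Pi_0}\mu\big(\{y\in B_{7/10}:\ w(y,z_2)\leq e^k\leq u(y,-z_1)\}\big).
\]

\begin{proposition}\label{P2}
We have $\sum_{k\in\mathbb Z}\omega_k^{1/m}\leq C$.
\end{proposition}

\begin{proof}
The function \eqref{G} equals $\varphi(\varepsilon(U_1-k))\,\varphi(\varepsilon(U_2+k))$. By \eqref{examples}, Lemma \ref{L3} applies to $\mathcal G_k^{\chi^i}$ for $0\leq i\leq i_0$.

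Let $\mathbf a=(1,1)$ and $\mathbf b=(1,2)$. For $z\in\Pi_0$, consider the segment with velocity $\mathbf a$ and duration $1/16$ that ends at $z$. We apply Lemma \ref{L1} on it $i_0+1$ times, with $h=1/(20(i_0+1))$. The first $i_0$ steps raise the exponent from $1$ to $m$. The last step uses the supremum term. Thus
\[
\Big(\int_{B_{7/10}}\mathcal G_k^m(\cdot,z)\Big)^{1/m}\leq C\int_0^{1/16}\!\!\int_{B_{3/4}}\mathcal G_k(\cdot,z-\sigma\mathbf a)\,d\mu\,d\sigma .
\]
At each point $z'=z-\sigma\mathbf a$, we use the supremum term once more, now with velocity $\mathbf b$ and $h=1/20$:
\[
\int_{B_{3/4}}\mathcal G_k(\cdot,z')\leq C\int_0^{1/16}\!\!\int_{B_{4/5}}\mathcal G_k(\cdot,z'-\sigma'\mathbf b)\,d\mu\,d\sigma' .
\]
The affine map $(\sigma,\sigma')\mapsto z-\sigma\mathbf a-\sigma'\mathbf b$ has Jacobian $1$ and sends $[0,1/16]^2$ into $\Pi_1$. Also $\mathcal G_k\geq1/4$ on the set defining $\omega_k$. Taking the supremum over $z\in\Pi_0$, we get
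\begin{equation}\label{omega}
\omega_k^{1/m}\leq C\int_{\Pi_1}\int_{B_{4/5}}\mathcal G_k\,d\mu\,dz .
\end{equation}

Next, $\mathcal G_k\leq\min\{1,e^{\varepsilon(U_1-k)},e^{\varepsilon(U_2+k)}\}$. The sums over $k\geq U_1$ and over $k\leq-U_2$ are therefore bounded by geometric series. At most $q_++1$ integers remain. Hence $\sum_k\mathcal G_k\leq q_++C$. Summing \eqref{omega} over $k$ and using Proposition \ref{P1} finishes the proof.
\end{proof}

The next lemma turns summability over levels into a pointwise bound. Its proof is a growth argument of the kind used by Krylov and Safonov \cite{KS}.

\begin{lemma}\label{L4}
There exists $c_0$ with the following property. Let $x\in B_{1/2}$, and let $v$ be a bounded solution of \eqref{heat} on $Q=Q_{1/8}(x,0)$, of arbitrary sign. Put
\[
n_j=\big|Q\cap\{e^{j-1}<v<e^{j+1}\}\big| .
\]
If $\sum_{j\in\mathbb Z}n_j^{1/(\nu+2)}\leq c_0$, then $v(x,0)\leq0$.
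\end{lemma}

\begin{proof}
Suppose that $(y,s)\in Q$ and $e^j\leq v(y,s)<e^{j+1}$. By continuity, $n_j>0$. If $Q_r(y,s)\subset Q$ and $v<e^{j+1}$ on $Q_r(y,s)$, then Lemma \ref{L2} for $v-e^{j-1}$ gives
\[
(e^j-e^{j-1})^2\leq Cr^{-\nu-2}e^{2j+2}n_j ,
\]
that is, $r\leq C_2n_j^{1/(\nu+2)}$. Put $r_j=2C_2n_j^{1/(\nu+2)}$. We have shown that if $Q_{r_j}(y,s)\subset Q$, then this cylinder contains a point where $v\geq e^{j+1}$.

Take $c_0=1/(16C_2)$. Then $\sum r_j\leq1/8$, and hence $\sum r_j^2\leq1/64$. If $v(x,0)>0$, start at $(x,0)$ and repeat the step above. The index $j$ increases strictly at each step, so each $r_j$ is used at most once and all the cylinders lie in $Q$. We obtain points of $Q$ along which $v\to\infty$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Fix $x,s,t$ as in \eqref{range}. On $Q=Q_{1/8}(x,0)$ consider the solutions
\[
\tilde u(y,\tau)=u(y,s+\tau),\qquad\tilde w(y,\tau)=w(y,t+\tau).
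\]
They are bounded on $Q$. For $(y,\tau)\in Q$ we have $y\in B_{7/10}$ and $(-s-\tau,t+\tau)\in\Pi_0$. Let $L$ be a positive integer, to be chosen, and set
\[
E_i=Q\cap\{e^i\leq\tilde u<e^{i+1},\ \tilde u>e^L\tilde w\},\qquad i\in\mathbb Z .
\]
On $E_i$ we have $\tilde w\leq e^k\leq\tilde u$ for each of the $L$ integers $k=i-L+1,\dots,i$. Thus $|E_i|\leq\omega_k$ for these $k$. Proposition \ref{P2} gives both $|E_i|^{1/m}\leq C/L$ and $\sum_i|E_i|^{1/m}\leq C$. With $\gamma=2/m\leq1/(\nu+2)$, it follows that
\begin{equation}\label{Ei}
\sum_i|E_i|^\gamma\leq\frac CL .
\end{equation}

We apply Lemma \ref{L4} to $v_K=\tilde u-K\tilde w$ for a suitable $K\in[e^L,2e^L]$. Let $n_j(K)$ be the corresponding numbers, and let $\mathbb E$ denote the average over $K$ in this interval. A point at which
\begin{equation}\label{band}
e^{j-1}<v_K<e^{j+1}
\end{equation}
belongs to some $E_i$ with $i\geq j-1$. We claim that, at a given point of $E_i$, the proportion of those $K$ which satisfy \eqref{band} is at most $4e^{j+1-i}$. This is trivial if $i\leq j+1$. If $i\geq j+2$ and some $K$ satisfies \eqref{band}, then $K\tilde w\geq e^i-e^{j+1}\geq e^i/2$, so $\tilde w\geq e^{i-L}/4$. The set of such $K$ then has length at most $e^{j+1}/\tilde w\leq4e^{j+1-i}e^L$, which proves the claim. Therefore
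\[
\mathbb E\,n_j(K)\leq4\sum_{i\geq j-1}e^{j+1-i}|E_i| .
\]
Since $n_j(K)\leq1$, and since $\xi\mapsto\xi^\gamma$ is concave and subadditive, \eqref{Ei} yields
\[
\mathbb E\sum_jn_j(K)^{\frac1{\nu+2}}\leq\sum_j\big(\mathbb E\,n_j(K)\big)^\gamma\leq C\sum_i|E_i|^\gamma\leq\frac{C_3}L .
\]
Choose $L=\lceil C_3/c_0\rceil$. Then Lemma \ref{L4} applies to $v_K$ for some $K$, and gives $u(x,s)\leq2e^Lw(x,t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Part (a) is Theorem \ref{T1} with $w=u$. For (b), take $N_0=\lceil1/\delta\rceil$. At time $0$ the sets $\{u_i>\sum_{j\neq i}u_j\}$ are pairwise disjoint, so one of them has measure at most $\delta\mu(B)$. Apply Theorem \ref{T1} to that $u_i$ and to $w=\sum_{j\neq i}u_j$.
\end{proof}

\begin{remark}
These proofs use (S) on the single ball $B$, and no doubling assumption at smaller scales. The counting of disjoint sets in (b) is in the spirit of Li and Wang \cite{LW}.
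\end{remark}

\section{Li-Yau type estimates and applications}

We first pass from Theorem \ref{T2}(a) to the time derivative. The idea of deriving a differential inequality from a one-point Harnack inequality appears in \cite[Section 6]{BY}. We give a direct argument.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By adding a constant and letting it tend to zero, we may assume that $u>0$. For the same reason, Theorem \ref{T2}(a) holds for nonnegative solutions. Let $d(o,x)+r\leq R$. Applying that theorem to the balls $B(x,\rho)$ with $\rho\leq r$, we find $H\geq1$, depending only on $\nu$ and $C_S$, such that every nonnegative solution $v$ on $B(x,r)\times[t-5r^2,t]$ satisfies
\begin{equation}\label{H}
v(x,s)\leq Hv(x,t),\qquad t-4r^2\leq s\leq t .
\end{equation}

Suppose that $4Ar^2=\log(2H)$ and that the solution $v=u_t+Au$ is nonnegative on this cylinder. We apply \eqref{H} to both $u$ and $v$:
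\[
\frac12u(x,t)\leq u(x,t)-e^{-4Ar^2}u(x,t-4r^2)=\int_{t-4r^2}^te^{A(s-t)}v(x,s)ds\leq\frac HAv(x,t).
\]
Thus $-u_t/u\leq A/\lambda$ at $(x,t)$, where $\lambda=(1-\frac1{2H})^{-1}>1$. Equivalently, if $-u_t/u>A/\lambda$ at $(x,t)$, then $-u_t/u>A$ somewhere in the cylinder.

Put $A_j=\lambda^jC_*/R^2$, and define $r_j$ by $4A_jr_j^2=\log(2H)$. Choose $C_*$, depending only on $H$, so that $\sum_{j\geq1}r_j\leq R/3$. If $-u_t/u>A_0$ at $(o,t_0)$, we obtain successively points at which $-u_t/u>A_j$. They all lie in the compact set $\overline{B(o,R/3)}\times[t_0-\frac59R^2,t_0]$, on which $u_t/u$ is bounded. This is a contradiction.
\end{proof}

Theorem \ref{T3} produces a new nonnegative solution, so it can be iterated.

\begin{lemma}\label{L5}
Suppose that all balls of radius at most $r$ satisfy (S), and let $R>r$. Let $u\geq0$ be continuous on $B(x,R)\times[0,T)$, solve \eqref{heat} for $t>0$, and vanish at $t=0$. Then
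\[
u_t(x,t)\geq\Big(\frac{R}{rt}-\frac2t-\frac{C_*}{r^2}\Big)u(x,t),\qquad0<t<T .
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero to negative times. The extension is a distributional solution, so it is smooth. Let $A=C_*/r^2$ and $k=\lceil R/r\rceil-1\geq1$. By Theorem \ref{T3} and induction,
\[
(\partial_t+A)^ju\geq0\quad\text{on }B(x,R-jr)\times(-\infty,T),\qquad j\leq k .
\]
Hence $f(t)=e^{At}u(x,t)$ satisfies $f^{(k)}\geq0$ and vanishes for $t\leq0$. By Taylor's formula,
\[
f(t)=\frac{1}{(k-1)!}\int_0^t(t-s)^{k-1}f^{(k)}(s)\,ds .
\]
It follows that $tf'(t)\geq(k-1)f(t)$. Since $k-1\geq R/r-2$, this is the assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Letting $R^2\uparrow t$ in Theorem \ref{T3} gives $u_t\geq-C_*u/t$.

For \eqref{kernel}, put $R=d(x,y)$. If $R^2\leq2C_*t$, the bound just proved suffices. Otherwise we apply Lemma \ref{L5} to $p_t(\cdot,y)$ on $B(x,R)$ with $r=2C_*t/R<R$, and get
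\[
\partial_t\log p_t(x,y)\geq\frac{R^2}{4C_*t^2}-\frac2t .
\]

It remains to prove the upper bound in \eqref{global}. Fix $(x,t)$ and put
\[
k=4+\Big\lceil\log^+\frac{u(x,2t)}{u(x,t)}\Big\rceil,\qquad r^2=\frac t{4k},\qquad A=\frac{C_*}{r^2}.
\]
Iterating Theorem \ref{T3} shows that the derivatives of $f(s)=e^{As}u(x,s)$ up to order $k$ are nonnegative for $s\geq t/2$. By Taylor's formula,
\[
f(s)=P(s)+\int_{t/2}^s(s-\sigma)^{k-1}d\pi(\sigma).
\]
Here $\pi$ is a nonnegative measure, and $P$ is a polynomial in $s-t/2$ of degree less than $k$ with nonnegative coefficients. In particular $tP'(t)\leq2kP(t)$, and
\[
t^{k-1}\pi([t/2,t])\leq f(2t)\leq e^{(4C_*+1)k}f(t).
\]
Let $\theta=e^{-2(4C_*+1)}<1/2$. For $\sigma\leq t$ we have
\[
(t-\sigma)^{k-2}\leq\frac{(t-\sigma)^{k-1}}{\theta t}+(\theta t)^{k-2}.
\]
Since $k-2\geq k/2$, these bounds give
\[
tf'(t)\leq k\big(\theta^{-1}+\theta^{k-2}e^{(4C_*+1)k}\big)f(t)\leq k(\theta^{-1}+1)f(t).
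\]
The inequality $u_t/u\leq f'/f$ at $(x,t)$ now completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Let $P_t$ be the heat semigroup and $u_0=u(\cdot,0)$. By the minimality of the heat kernel, $P_t(\eta u_0)\leq P_tu_0\leq u$ for every continuous compactly supported $\eta$ with $0\leq\eta\leq1$. Hence $v=u-P_tu_0$ is a nonnegative solution which extends continuously by zero to $t=0$. Apply Lemma \ref{L5} to $v$ with $r=r_0$, and let $R\to\infty$. Since $v_t(x,t)$ is finite, we must have $v(x,t)=0$.
\end{proof}

For the elliptic inequality we again normalize $R=1$ and $\mu(B)=1$. We first divide $B_{1/2}$ into pieces on which a weak Harnack inequality holds.

\begin{lemma}\label{L6}
Suppose that $B$ satisfies (S). There is a partition of $B_{1/2}$ into at most $N$ nonempty Borel sets $Z$ with the following property. If $u$ is positive and harmonic on $B$, and $\inf_Zu\leq1$, then
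\[
\mu(Z\cap\{u\geq T\})\leq\frac{C}{(\log T)^2}\qquad\text{for all }T\geq3^8 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of $h\in C^2(B_{3/4})$ with $0\leq h\leq1$ and $|\Delta h|\leq1$. For $h,h'\in\mathcal H$ and $y\in B_{1/2}$, apply Lemma \ref{L2} on $Q_{1/8}(y,0)$ to the subsolutions $\pm(h-h')-2(t+\frac1{64})$. This gives
\begin{equation}\label{net}
\sup_{B_{1/2}}|h-h'|\leq\frac1{32}+C\|h-h'\|_{L^2(B_{5/8})}.
\end{equation}
Let $\eta$ be a cut-off function in $B_{3/4}$ which equals $1$ on $B_{5/8}$. By Caccioppoli's inequality, $\|\eta h\|_{W^{1,2}}\leq C$ for $h\in\mathcal H$. By (S), the Dirichlet heat kernel of $B$ at time $1$ is bounded by $C$ (see \cite[Section 2.4]{Da}). Taking its trace, we see that $B$ has at most $Ce^\Lambda$ Dirichlet eigenvalues below any $\Lambda$. Project $\eta h$ onto the corresponding eigenfunctions, with $\Lambda$ large, and use \eqref{net}. We find at most $C$ functions $h_i\in\mathcal H$ such that every $h\in\mathcal H$ is within $1/8$ of some $h_i$, uniformly on $B_{1/2}$. Partition $B_{1/2}$ according to the values of all the integers $\lfloor8h_i\rfloor$. On each piece $Z$, every $h\in\mathcal H$ has oscillation at most $3/8$.

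Given $u$ as in the statement, put
\[
f=\Big(1-\frac{\log(1+u)}{\log T}\Big)_+ .
\]
Then $f$ is subharmonic, $0\leq f\leq1$, and $f\geq7/8$ somewhere on $Z$. The logarithmic Caccioppoli inequality gives $\|\nabla f\|_{L^2(B_{3/4})}\leq C/\log T$.

Let $\zeta\in W_0^{1,2}(B_{3/4})$ solve $(1-\Delta)\zeta=\Delta f$. Then $\zeta\geq0$ and $\|\zeta\|_{L^2}\leq C/\log T$. The function $h=f+\zeta$ solves $\Delta h=h-f$. It is $C^2$ by elliptic regularity, and testing against $(h-1)_+$ gives $h\leq1$. So $h\in\mathcal H$. Since $h\geq f$, it follows that $h\geq1/2$ on $Z$. On $Z\cap\{u\geq T\}$ we have $f=0$, and hence $\zeta\geq1/2$. Chebyshev's inequality proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T6}]
The ball $B_{1/2}$ satisfies (S) with $4C_S$ in place of $C_S$. Let $\delta'$ be the corresponding constant in Theorem \ref{T1}. Lemma \ref{L2} with $v=1$ gives $\mu(B_{1/2})\geq c$.

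Let $C_4$ and $N_0$ be the constants of Theorem \ref{T2}(b) for $B$. For $T\geq3^8$ put $T_1=C_4N_0T$. For each piece $Z$ of Lemma \ref{L6}, let $E_Z$ be the set of $x\in Z$ for which there is a positive harmonic function $u_x$ on $B$ with
\[
\inf_Zu_x\leq1,\qquad u_x(x)>T_1 .
\]
This set is relatively open in $Z$. By the Lindel\"of property, countably many functions suffice, so $u_x$ may be chosen measurably in $x$.

Suppose that $\mu(E_Z)>\delta'\mu(B_{1/2})/N$. Choose $y_0,\dots,y_{N_0}$ independently in $E_Z$ according to the normalized measure. By Lemma \ref{L6}, the probability that $u_{y_j}(y_i)\geq T$ for some $i\neq j$ is at most
\[
\frac{C(N_0+1)^2}{\mu(E_Z)(\log T)^2}.
\]
We fix $T$, depending only on $\nu$ and $C_S$, so that this is less than $1$. For some choice of the points we then have
\[
u_{y_i}(y_i)>C_4\sum_{j\neq i}u_{y_j}(y_i)\qquad\text{for every }i,
\]
which contradicts Theorem \ref{T2}(b). Therefore $E=\bigcup_ZE_Z$ has measure at most $\delta'\mu(B_{1/2})$.

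On $Z\setminus E_Z$, every positive harmonic function $u$ on $B$ satisfies $\inf_Zu\leq u\leq T_1\inf_Zu$. Choose one point $x_i$ in each nonempty set $Z\setminus E_Z$, repeating points if necessary. Let $K=\max_iu(x_i)/w(x_i)$. Then $u\leq T_1^2Kw$ on $B_{1/2}\setminus E$. Theorem \ref{T1} for the ball $B_{1/2}$ gives $u\leq CT_1^2Kw$ on $B_{1/4}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C7}]
Michael and Simon \cite{MS} proved that $\|f\|_{n/(n-1)}\leq c_n\|\nabla f\|_1$ for compactly supported $f$ on a minimal submanifold. Let $B$ have radius $r$ and volume at most $\Theta r^n$, and put $\nu=n+1$. For $f$ supported in $B$, H\"older's inequality gives
\[
\|f\|_{\nu/(\nu-1)}\leq c_n\Theta^{1/n}r\,(\mathrm{Vol}\,B)^{-1/\nu}\|\nabla f\|_1 .
\]
Applying this to $|f|^{2(\nu-1)/(\nu-2)}$ yields (S) with $C_S=c_n'\Theta^{2/n}$. This proves (a).

The position vector based at $x$ has tangential divergence $n$ and length at most $d(x,\cdot)$. By the divergence theorem, $r^{-n}\mathrm{Vol}\,B(x,r)$ is therefore nondecreasing in $r$. In case (b), it follows that (S) holds uniformly for $r\leq1$, and Theorem \ref{T5} applies.
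\end{proof}

\begin{remark}
The gradient term of \eqref{LY} cannot be restored in Theorem \ref{T4} with any positive coefficient. For $n\geq3$, the $n$-dimensional catenoid satisfies the hypothesis of Corollary \ref{C7}(a), and its height function is bounded, harmonic and nonconstant. An estimate $c|\nabla u|^2/u^2-u_t/u\leq C/t$ would force this function to be constant. The same example shows that a single reference point does not suffice in Theorem \ref{T6}.
\end{remark}

\begin{remark}
Theorem \ref{T4} needs (S) at large radii. Hyperbolic space satisfies (S) uniformly on balls of radius at most $1$. It also carries positive solutions $e^{-\lambda t}\phi(x)$ with $\lambda>0$, and these violate \eqref{AB}.
\end{remark}

\end{document}
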